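\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\eval}{\textsc{Eval}}
\newcommand{\cut}{\textsc{Cut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Cost of the Gap:\\ Query Complexity of Cake Cutting With Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many queries are needed to divide a cake fairly among $n$ agents whose pieces must be separated by a gap. Elkind, Segal-Halevi, and Suksompong showed that $O(n^2)$ Robertson--Webb queries suffice to give every agent her maximin share when the shares are known, and asked for the optimal bound. We prove that it is $\Theta(n^2)$. The lower bound holds for every gap length, for randomized algorithms, and for any positive fraction of the shares. When the shares are unknown and an additive error $\eps\ge 2^{-n^{1/5}}$ is allowed, we reduce the number of queries from $O(n^2\log(1/\eps))$ to $O(n^2\log\log(1/\eps))$ in expectation. We also determine which ordinal guarantees can be computed without error: the $1$-out-of-$k$ maximin share admits a finite algorithm if and only if $k\ge\lfloor 3n/2\rfloor$, and a bounded algorithm if and only if $k\ge 2n-1$. Finally, we obtain negative answers to two questions about circular cakes.
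\end{abstract}

\section{Introduction}

An institute owns one electron microscope, and several groups want to use it on the same day. Each group needs an uninterrupted session and has its own view of which hours are valuable. Between sessions the chamber must be cleaned, which takes a fixed amount of time. The manager can learn the groups' preferences only by asking. How many questions does it take to draw up a fair schedule?

This is an instance of \emph{cake cutting with separation}, a model introduced by \citet{ESS22}. Each of $n$ agents receives an interval, and any two intervals must be at distance at least $s$. The gaps may swallow most of the value, so an agent cannot be promised $1/n$ of the total. The appropriate benchmark is her \emph{maximin share} \citep{Budish11}, the largest value that she can attain in each of $n$ separated intervals simultaneously.

The main theorem of Elkind et al.\ states that all agents can receive their maximin shares, and that $O(n^2)$ queries suffice to find such an allocation once the shares are known. Without separation, the divide-and-conquer protocol of \citet{EP84} needs only $O(n\log n)$ queries, and they asked what the optimal bound is with separation. They also showed that the shares cannot be computed exactly, and gave two ways around this obstacle. With $O(n^2\log(1/\eps))$ queries, every agent can be given her share up to an error of $\eps$. With $O(n^2/s)$ queries, she can be given her \emph{$1$-out-of-$(2n-1)$} share, which is defined using $2n-1$ intervals in place of $n$.

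\subsection{Our Results}

We revisit all three algorithms; Table~\ref{tab:summary} gives an overview.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Guarantee & \citet{ESS22} & This paper\\ \hline\hline
Maximin share, shares known & $O(n^2)$ & $\Theta(n^2)$\\ \hline
Error $\eps\in[2^{-n^{1/5}},\frac1{3n})$ & $O(n^2\log(1/\eps))$ & $\Omega(n^2)$ and $O(n^2\log\log(1/\eps))$\\ \hline
$1$-out-of-$k$, finite algorithm & yes if $k\ge 2n-1$ & if and only if $k\ge\lfloor 3n/2\rfloor$\\ \hline
$1$-out-of-$k$, bounded algorithm & yes if $k\ge 2n-1$ & if and only if $k\ge 2n-1$\\ \hline
\end{tabular}
\caption{Results for the cake. The shares are unknown in the last three rows, and the new upper bound in the second row is on the expected number of queries. For the last two rows, the only earlier negative result concerns $k=n$.}
\label{tab:summary}
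\end{table}

In Section~\ref{sec:known}, we settle the query complexity when the shares are known. An algorithm that makes at most $n^2/90$ queries may have only an exponentially small chance of giving every agent a positive value, even if it is told that all shares equal $1/(3n)$. Thus neither randomization nor multiplicative approximation leads to a subquadratic algorithm.

In Section~\ref{sec:approx}, we show that unknown shares cost much less than the earlier bound suggests. Our algorithm makes
\[
O\bigl(n^2\log\log(1/\eps)+n^{7/4}\log n\,\log(1/\eps)\bigr)
\]
queries in expectation, and does not approximate every agent's share. For $2^{-n^{1/5}}\le\eps<1/(3n)$, this is optimal up to the factor $\log\log(1/\eps)$, which we have not been able to remove.

In Section~\ref{sec:ordinal}, we classify the $1$-out-of-$k$ guarantees for all $n$, $k$, and $s$. Below $k=\lfloor 3n/2\rfloor$, no correct algorithm terminates on all instances. From $\lfloor 3n/2\rfloor$ to $2n-2$, termination is possible, but the number of queries must grow doubly logarithmically as the shares become small. From $2n-1$ on, the earlier bounded algorithm applies.

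In Section~\ref{sec:pie}, we turn to a pie, that is, a circular cake. Elkind et al.\ left open whether a finite algorithm can attain their $1$-out-of-$(n+1)$ guarantee, and whether a share can be approximated with a number of queries polylogarithmic in $1/\eps$. The first answer is negative for all $n\ge5$, and the second is negative as well.

\subsection{Related Work}

For proportional division without separation, \citet{WS07} proved an $\Omega(n\log n)$ lower bound with connected pieces, and \citet{EP11} removed the connectivity assumption. \citet{APT26} recently proved the connected bound for randomized algorithms. Like the proof of Woeginger and Sgall, ours uses instances in which a fair allocation reveals a hidden permutation. In their instances a query can compare an agent's position in the permutation with a given position. In ours it can only test a few positions for equality.

\citet{JJSY24} obtained a $\Theta(n^2)$ bound for a different task, namely deciding whether agents with positive densities admit a connected allocation that is strictly better than proportional. \citet{BN22} studied approximately envy-free, perfect, and equitable divisions in the same query model. Ordinal maximin guarantees for cakes shaped like graphs were investigated by \citet{ESS21} and \citet{BHS26}, with a focus on existence.

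Our approximation algorithm combines the left-to-right procedure of Elkind et al., itself modeled on that of \citet{DS61}, with two classical ideas: selection by sampling \citep{FR75} and the batching of comparisons in parametric search \citep{Meg83}. The basic block in our ordinal lower bounds is a version of the \textsc{FindSum1} problem of Elkind et al.

\section{Preliminaries}

The cake is $[0,1]$, and the agents form the set $N=[n]=\{1,\dots,n\}$. Agent $i$ has a valuation $v_i$ given by a nonnegative integrable density of total mass $1$. We write $v_i(x,y)$ for her value of $[x,y]$. A \emph{$k$-partition} is a collection of $k$ closed intervals, called \emph{pieces}, that are pairwise at distance at least $s>0$. An \emph{allocation} is an $n$-partition with one piece assigned to each agent.

For $s<1/(k-1)$, the \emph{$1$-out-of-$k$ maximin share} $\mms_i^k$ is the maximum, over all $k$-partitions, of agent $i$'s smallest value for a piece. The maximum is attained and is at most $1/k$. Her \emph{maximin share} is $\mms_i^n$.

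Algorithms use the queries of \citet{RW98}. The query $\eval_i(x,y)$ returns $v_i(x,y)$. The query $\cut_i(x,r)$ returns the leftmost $y\ge x$ with $v_i(x,y)=r$, or reports that there is none. Only queries are counted. A deterministic algorithm is \emph{finite} if it halts on every instance, and \emph{bounded} if its number of queries is at most a function of $n$, $k$, and $s$. Logarithms are to base $2$.

Define
\[
F_{i,r}(x):=\cut_i(x,r)+s,
\]
with $F_{i,r}(x)=\infty$ if $x>1$ or the cut does not exist. This function is nondecreasing in both $x$ and $r$. Its $m$-fold iterate $F_{i,r}^m$ can be evaluated with $m$ queries. We use the following results of \citet[Theorems 3.1, 3.5, 3.8, and B.1, and Corollary 3.7]{ESS22}.

\begin{proposition}\label{prop:known}
Let $[x,y]\subseteq[0,1]$.
\begin{enumerate}
\item[(a)] The interval $[x,y]$ contains an $m$-partition whose pieces are all worth at least $r$ to agent $i$ if and only if $F_{i,r}^m(x)\le y+s$. Hence $m$ queries decide whether $\mms_i^m\ge r$. Also, $O(m)$ queries decide whether $\mms_i^m>0$.
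\item[(b)] Suppose that each of $m$ agents has a number $r_i$ with $F_{i,r_i}^m(x)\le y+s$. Given these numbers, $O(m^2)$ queries suffice to allocate $[x,y]$ so that each agent $i$ receives at least $r_i$. If the $r_i$ are unknown multiples of $\eps\le1/2$, then $O(m^2\log(1/\eps))$ queries suffice.
\item[(c)] With no shares given, $O(n^2/s)$ queries suffice to give every agent $i$ at least $\mms_i^{2n-1}$.
\end{enumerate}
\end{proposition}

The second statement in (b) follows from the first by a binary search, for each agent, for the largest multiple of $\eps$ that satisfies the inequality.

\section{Cake Cutting}

\subsection{Known Shares}\label{sec:known}

We begin by showing that the bound in Proposition~\ref{prop:known}(b) is optimal.

\begin{theorem}\label{thm:lower}
Let $n\ge15$ and $0<s<1/(n-1)$. There is a distribution over instances with piecewise constant valuations and $\mms_i^n=1/(3n)$ for all $i\in N$ that has the following property. Any randomized algorithm making at most $n^2/90$ queries finds an allocation in which every agent has positive value with probability at most $2^{-n}$.
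\end{theorem}

We arrange the value in $n$ layers with five levels each, so that separation allows a sequence of pieces to descend by at most one level per layer. An agent can get from the top level to the bottom level only through three consecutive cells of her own, at a location that only she knows. An allocation cannot use any agent twice, and this will force it to stay on the middle level throughout.

Choose $\delta>0$ with $9\delta<s$ and $(n-1)s+(3n+6)\delta\le1$. For $\ell\in[n]$ and $h\in\{-2,\dots,2\}$, the \emph{cell} at \emph{level} $h$ of \emph{layer} $\ell$ is
\[
C(\ell,h):=(\ell-1)s+(3\ell+2h+1)\delta+[0,\delta].
\]
We identify a layer with the convex hull of its cells. The layers are disjoint, appear in order, and have length $9\delta<s$.

The cells $C(\ell,2)$ with $\ell<n$ and $C(\ell,-2)$ with $\ell>1$ are \emph{public}. For $t\in[n]$, the \emph{private cells of type $t$} are
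\[
C(t-1,1),\qquad C(t,0),\qquad C(t+1,-1),
\]
omitting any whose layer does not exist. An agent of \emph{type $t$} values each of these at $1/(3n)$. She values the public cells of each layer equally, in such a way that the whole layer is worth $1/n$. Her density is constant on each of these cells and zero elsewhere. Every cell that she values is therefore worth at least $1/(3n)$.

\begin{lemma}\label{lem:types}
(a) Every type has maximin share $1/(3n)$.

(b) Suppose that the $n$ agents have distinct types. In any allocation that gives all of them positive value, the $\ell$-th piece from the left belongs to the agent of type $\ell$, for every $\ell$.
\end{lemma}

\begin{proof}
The gap between $C(\ell,h)$ and $C(\ell+1,h')$ has length $s+2(1+h'-h)\delta$. If $h'\ge h-1$, the two cells are at distance at least $s$. Otherwise, any two of their interior points are less than $s$ apart.

Consider an $n$-partition, and suppose that for each piece we have chosen a cell whose interior it meets. A layer meets at most one piece, so the cell chosen for the $\ell$-th piece is $C(\ell,h_\ell)$ for some $h_\ell$. By the previous paragraph,
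\begin{equation}\label{eq:descent}
h_{\ell+1}\ge h_\ell-1\qquad\text{for all }\ell<n.
\end{equation}
Conversely, the cells of any sequence satisfying \eqref{eq:descent} form an $n$-partition.

(a) The sequence $2,\dots,2,1,0,-1,-2,\dots,-2$, with $0$ in position $t$ and truncated to positions $1,\dots,n$, uses only cells valued by type $t$. Hence her share is at least $1/(3n)$.

Now take any sequence of cells valued by type $t$ that satisfies \eqref{eq:descent}. She values no negative level in layer $1$. Induction from the left then gives $h_\ell=2$ for $\ell<t-1$, then $h_{t-1}\ge1$ if $t>1$, and finally $h_t\ge0$. The symmetric argument from the right gives $h_t\le0$. Thus, in a partition whose pieces all have positive value to her, the $t$-th piece derives its entire value from $C(t,0)$. Her share is therefore at most $1/(3n)$.

(b) For each piece, choose a cell that its owner values and whose interior it meets. No type values a negative level in layer $1$ or a positive level in layer $n$, so $h_1\ge0\ge h_n$.

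If some $h_\ell$ is positive, take the last such $\ell$. Then $\ell<n$, and \eqref{eq:descent} forces $h_\ell=1$ and $h_{\ell+1}=0$. Both cells are private cells of type $\ell+1$, although the two pieces have different owners. This is a contradiction. Similarly, the first $\ell$ with $h_\ell<0$ would have $h_{\ell-1}=0$ and $h_\ell=-1$, giving two private cells of type $\ell-1$. Hence all $h_\ell$ are $0$, and only type $\ell$ values $C(\ell,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a permutation $\sigma$ of $[n]$ uniformly at random, and give agent $i$ type $\sigma(i)$. By Lemma~\ref{lem:types}, all shares equal $1/(3n)$, and a successful allocation determines $\sigma$. It suffices to consider deterministic algorithms, since we may condition on the random choices of a randomized one.

Call a question of the form ``is $\sigma(i)=t$?'' a \emph{test}. Every layer is worth $1/n$ to every type, so $v_i(0,x)$ does not depend on $\sigma$ when $x$ lies outside the layers. Inside layer $\ell$, agent $i$'s density is determined by the three tests with $t\in\{\ell-1,\ell,\ell+1\}$. Thus an \textsc{Eval} query can be simulated by six tests.

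For $\cut_i(x,r)$ with $r>0$, three tests determine $\beta=v_i(0,x)+r$. If $\beta>1$, the cut does not exist. Otherwise it lies in layer $\lceil n\beta\rceil$, and three more tests locate it. A cut with $r=0$ returns $x$.

The algorithm can therefore be simulated with at most $T=n^2/15\ge n$ tests, none of which is repeated. At most $n$ of these tests are answered positively, and the output depends only on the sequence of answers. Padding that sequence with negative answers, we see that the number of possible outputs is at most
\[
\sum_{j=0}^{n}\binom{\lfloor T\rfloor}{j}\le\Bigl(\frac{eT}{n}\Bigr)^n=\Bigl(\frac{en}{15}\Bigr)^n.
\]
Each output is successful for at most one $\sigma$. Since $n!\ge(n/e)^n$, the probability of success is at most $(e^2/15)^n<2^{-n}$.
\end{proof}

By Markov's inequality, the theorem also gives an $\Omega(n^2)$ bound on the expected number of queries of any algorithm that succeeds with probability at least $2/3$. Together with Proposition~\ref{prop:known}(b), this yields the following.

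\begin{corollary}\label{cor:tight}
For every $0<s<1/(n-1)$, the deterministic and randomized query complexities of giving each agent her maximin share, when the shares are known, are $\Theta(n^2)$. The same holds if each agent needs only an $\alpha$-fraction of her share for some $\alpha\in(0,1]$, or her share minus $\eps$ for some $\eps<1/(3n)$.
\end{corollary}

\subsection{Unknown Shares: Additive Approximation}\label{sec:approx}

Approximating one share by binary search takes $O(n\log(1/\eps))$ queries. We show that only a small fraction of the agents need this treatment.

\begin{theorem}\label{thm:approx}
Let $0<\eps\le1/4$ and $L=\lceil\log(1/\eps)\rceil$. There is a randomized algorithm that always returns an allocation in which each agent $i$ receives at least $\mms_i^n-\eps$, and whose expected number of queries is
\[
O(n^2\log L+n^{7/4}L\log n).
\]
For $\eps\ge2^{-n^{1/5}}$, this is $O(n^2\log\log(1/\eps))$.
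\end{theorem}

We serve the agents from left to right in $B$ rounds, with $b$ agents per round. Examining every agent in every round would be too expensive. We therefore use a sample to forecast where the rounds will end, and use the forecast to decide when each agent first needs to be examined.

Set
\[
B=\min\{L,\lfloor n^{1/4}\rfloor\},\qquad b=\lfloor n/B\rfloor,\qquad p=\frac{6B^2\ln(4B)}{b}.
\]
When $n$ exceeds an absolute constant, we have $2\le B\le b$ and $p\le1$. For smaller $n$, we use Proposition~\ref{prop:known}(b) directly.

Let $r_j$ be the largest multiple of $\eps$ that is at most $\mms_j^n$, and write $F_j=F_{j,r_j}$. Then $F_j^n(0)\le1+s$. We can compute $r_j$ with $O(nL)$ queries, and compare it with a given multiple of $\eps$ with $O(n)$ queries. The \emph{key} of agent $j$ at a point $x$ is the pair
\[
\kappa_j(x):=\bigl(F_j^b(x),\,j\bigr).
\]
Keys are ordered lexicographically, so different agents have different keys. The next lemma lets us compare keys without computing $r_j$.

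\begin{lemma}\label{lem:batch}
Fix an agent $j$. Any $m\le B$ given questions of the form ``is $\kappa_j(x)\le\theta$?'' can be answered with $O((n+bL)\log(2m))$ queries in expectation.
\end{lemma}

\begin{proof}
If $r_j$ is replaced by a known multiple $\rho\in[0,1]$ of $\eps$, a question can be answered with $b$ queries. By monotonicity, the answer is positive exactly when $\rho$ is at most some \emph{cutoff}. We take the cutoff to be $-\eps$ if the answer is never positive.

Pick an unanswered question uniformly at random, find its cutoff $c$ with $O(bL)$ queries, and check whether $r_j\le c$ with $O(n)$ queries. If so, every question with cutoff at least $c$ has a positive answer, and we identify these questions by trying $\rho=c$. If not, every question with cutoff at most $c$ has a negative answer, and we identify these by trying $\rho=c+\eps$. This takes at most $mb\le n$ further queries.

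Suppose that $m_1$ of the unanswered questions have positive answers and $m_2$ have negative answers. Conditioned on the class of the chosen question, we settle at least half of that class in expectation. The expected number of questions settled is thus at least
\[
\frac{m_1^2+m_2^2}{2(m_1+m_2)}\ge\frac{m_1+m_2}{4}.
\]
Hence $O(\log(2m))$ repetitions suffice in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The algorithm has three steps.

\medskip\noindent\underline{Step 1: Forecasting.}
Sample each agent independently with probability $p$, and compute $r_j$ for every sampled agent. Let $q=\lceil(1+1/B)pb\rceil$, $z_0=0$, and $U_0=N$. For $t=1,\dots,B$, define a set $R_t\subseteq U_{t-1}$ as follows, and put $U_t=U_{t-1}\setminus R_t$.
\begin{itemize}
\item If $U_{t-1}$ contains at least $q$ sampled agents, let $\theta_t=(z_t,j_t)$ be the $q$-th smallest of their keys at $z_{t-1}$, and let $R_t=\{j\in U_{t-1}:\kappa_j(z_{t-1})\le\theta_t\}$.
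\item Otherwise, let $R_t=U_{t-1}$. All later sets are then empty.
\end{itemize}
In this step we compute only the keys $\theta_t$, for which it is enough to query the sampled agents.

\medskip\noindent\underline{Step 2: Classifying the agents.}
Determine the sets $R_t$ by applying Lemma~\ref{lem:batch} once to each agent. Return to Step~1 unless, for all $t\in[B]$,
\begin{equation}\label{eq:sizes}
\min\{b,|U_{t-1}|\}\le|R_t|\le b':=\lceil(1+2/B)b\rceil.
\end{equation}

We claim that \eqref{eq:sizes} holds with probability at least $1/2$. At stage $t$, reveal whether the agents of $U_{t-1}$ were sampled in increasing order of their keys, stopping at the $q$-th sampled agent. The agents revealed are precisely those in $R_t$. Consequently, conditioned on the history, the agents in $U_t$ are still sampled independently with probability $p$.

Violating the lower bound in \eqref{eq:sizes} requires at least $q$ successes in $b$ trials. Violating the upper bound requires fewer than $q$ successes in $b'$ trials. By Chernoff's bounds, each event has probability at most $\exp(-pb/(6B^2))=1/(4B)$. A union bound over $t$ proves the claim.

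\medskip\noindent\underline{Step 3: Allocating.}
Let $x_0=0$. In round $t\in[B]$, the \emph{candidates} are the unserved agents in $R_1\cup\dots\cup R_t$. By \eqref{eq:sizes}, this union has between $tb$ and $tb'$ members. Since $(t-1)b$ of them have been served, the number of candidates lies between $b$ and $3b+B\le4b$.

Select the $b$ candidates with the smallest keys at $x_{t-1}$, using randomized quickselect. For each pivot, compute $r_j$ and hence her key. Compare the other candidates with the pivot using Lemma~\ref{lem:batch} with $m=1$. Let $x_t$ be the largest value of $F_j^b(x_{t-1})$ among the selected agents, and allocate $[x_{t-1},x_t-s]$ to them using the second statement of Proposition~\ref{prop:known}(b). After round $B$, allocate $[x_B,1]$ to the remaining $n-Bb<B$ agents in the same way.

\medskip
To prove correctness, we show by induction that after round $t$:
\begin{enumerate}
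\item[(i)] if $U_t\ne\emptyset$, then $x_t\le z_t$;
\item[(ii)] every unserved agent $j$ satisfies $F_j^{tb}(0)\ge x_t$.
\end{enumerate}
Both statements hold for $t=0$. Let $t\ge1$, and suppose that $U_t\ne\emptyset$. Then $|R_t|\ge b$ by \eqref{eq:sizes}. Every $j\in R_t$ is a candidate and satisfies
\[
F_j^b(x_{t-1})\le F_j^b(z_{t-1})\le z_t.
\]
This proves (i). For (ii), a candidate who was not selected has $F_j^{tb}(0)\ge F_j^b(x_{t-1})\ge x_t$. An agent $j\in U_t$ has $F_j^b(z_{t'-1})\ge z_{t'}$ for all $t'\le t$, and so $F_j^{tb}(0)\ge z_t\ge x_t$.

By (ii) for round $t-1$, an agent selected in round $t$ has $F_j^b(x_{t-1})\le F_j^{tb}(0)\le1+s$. Thus $[x_{t-1},x_t-s]$ lies in the cake, and Proposition~\ref{prop:known}(b) applies to it. It also applies at the end, since each remaining agent has $F_j^{n-Bb}(x_B)\le F_j^n(0)\le1+s$. Pieces from different rounds are at distance at least $s$, and each agent $j$ receives at least $r_j>\mms_j^n-\eps$.

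It remains to count queries. Steps 1 and 2 are executed at most twice in expectation. The expected sample size is $O(B^3\log B)$, so Step~1 costs $O(nLB^3\log B)$. Step~2 costs $O(n(n+bL)\log B)$. Each round of Step~3 uses $O(\log n)$ pivots and $O(b)$ comparisons in expectation, and hence costs
\[
O\bigl(nL\log n+b(n+bL)+b^2L\bigr).
\]
The total is
\[
O\Bigl(n^2\log B+\frac{n^2L\log B}{B}+nLB^3\log B+nLB\log n\Bigr).
\]
The first term is $O(n^2\log L)$, and the last two are $O(n^{7/4}L\log n)$. The second is $O(n^2\log L)$ if $B=L$, and $O(n^{7/4}L\log n)$ otherwise.
\end{proof}

\subsection{Unknown Shares: Ordinal Guarantees}\label{sec:ordinal}

We now allow no additive error, and ask instead how far the number of pieces in the benchmark must be increased.

\begin{theorem}\label{thm:ordinal}
Let $2\le n\le k$ and $0<s<1/(k-1)$. Consider the task of giving every agent $i$ at least $\mms_i^k$, with no shares given.
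\begin{enumerate}
\item[(a)] A finite algorithm exists if and only if $k\ge\lfloor3n/2\rfloor$.
\item[(b)] A bounded algorithm exists if and only if $k\ge2n-1$.
\item[(c)] Let $\lfloor3n/2\rfloor\le k\le2n-2$. There is a finite algorithm that, for every $\mu\in(0,1/k]$, makes $O(n^2\log\log\frac4{k\mu})$ queries on instances in which each $\mms_i^k$ is either zero or at least $\mu$. As $\mu\to0$, every finite algorithm makes at least $\frac12\log\log\frac1{k\mu}-O(n)$ queries on some such instance.
\end{enumerate}
\end{theorem}

For the upper bounds, it suffices to find for each agent a number between her two shares $\mms_i^k$ and $\mms_i^n$. These shares may coincide, so binary search alone need not terminate. The idea is to merge some adjacent pieces of a $k$-partition in pairs. A merged piece has value to spare, which allows us to round its endpoints.

\begin{lemma}\label{lem:between}
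Let $\lfloor3n/2\rfloor\le k\le2n$, and let $\mu=\mms_i^k$. Without knowing $\mu$, one can find a number $r$ with $\mu\le r\le\mms_i^n$ using $O(n\log\log\frac4{k\mu})$ queries if $\mu>0$, and $O(n)$ queries if $\mu=0$.
\end{lemma}

\begin{proof}
Write $v=v_i$. Check whether $\mu=0$, and return $0$ if so. Otherwise, find a number $\beta$ of the form $2^{1-a}/k$, with $a\ge0$ an integer, such that $\mu<\beta\le2\mu$. Doubling $a$ and then using binary search takes $O(\log\log\frac4{k\mu})$ applications of Proposition~\ref{prop:known}(a).

Starting at $0$, alternately cut off an interval of value $\beta$ and an interval of length $s$, truncating the last interval at $1$. Since $\beta>\mu$, this covers the cake by at most $2k$ intervals. Each of them has value at most $\beta$ or length at most $s$.

In each covering interval $[x,y]$, mark $x$ and $y$. In addition, for every $c\in\{\beta/4,\beta/2,3\beta/4,\beta\}$ with $c\le v(x,y)$, mark a point $z\in[x,y]$ with $v(x,z)=c$ and a point $z\in[x,y]$ with $v(z,y)=c$. Let $M$ consist of the marks and those of their translates by $\pm s$ that lie in the cake. Evaluate $v(0,z)$ for all $z\in M$. All of this takes $O(n)$ queries.

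Return the largest $r$ for which some $n$-partition with endpoints in $M$ has all pieces worth at least $r$. Clearly $r\le\mms_i^n$. It remains to exhibit such a partition with all pieces worth at least $\mu$.

We first claim that every interval $[p,q]$ of length at least $s$ and value at least $2\mu$ contains an interval of value at least $\mu$ whose endpoints are marks. Let $[x,y]$ be the covering interval with $x\le p<y$. If $v(p,y)>\beta$, then $[x,y]$ has length at most $s$, so $y\le q$. The mark $z$ with $v(z,y)=\beta$ lies to the right of $p$, and $[z,y]$ is the required interval. If instead $v(p,y)\le\beta$, there is a mark $p'\ge p$ with $v(p,p')\le\beta/4$. The symmetric argument at $q$ either proves the claim or gives a mark $q'\le q$ with $v(q',q)\le\beta/4$. In the remaining case, $p'<q'$ and
\[
v(p',q')\ge2\mu-\beta/2\ge\mu.
\]

Now take $\lfloor3n/2\rfloor$ pieces of a $k$-partition attaining $\mu$. Divide them, from left to right, into $n$ groups of sizes $1,2,1,2,\dots$. The convex hull of a group of size two has length at least $s$ and value at least $2\mu$. Replace it by the subinterval from the claim. Then extend each group of size one on both sides, until it is at distance exactly $s$ from the neighboring subinterval or, if there is no neighbor, reaches the end of the cake. The result is an $n$-partition with endpoints in $M$ and all values at least $\mu$.
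\end{proof}

For the lower bounds, all agents have the same valuation. It is built from a decreasing, absolutely continuous bijection $\psi:[0,1]\to[0,1]$, whose unique fixed point we denote by $u^*$. Choose $0<\delta<s$ with $(k-1)s+k\delta\le1$. The value is concentrated on $k$ intervals of length $\delta$, called \emph{spots}, each worth $1/k$. The spots form two kinds of \emph{blocks}.
\begin{itemize}
\item A \emph{single} is one spot with constant density.
\item A \emph{pair} consists of two spots $[y,y+\delta]$ and $[y+s,y+s+\delta]$. The second has constant density. In the first, the interval $[y,y+(1-u)\delta]$ is worth $\psi(u)/k$ for each $u\in[0,1]$.
\end{itemize}
Consecutive blocks are at distance $s$. The \emph{sparse} instance has $g=\lfloor(k+1)/3\rfloor$ pairs, no two of them adjacent, and its other blocks are singles. The \emph{dense} instance has $\lfloor k/2\rfloor$ pairs and at most one single. In either instance, a query can be simulated by two evaluations of $\psi$ or $\psi^{-1}$.

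\begin{lemma}\label{lem:blocks}
In both instances, $\mms_i^k\ge u^*/k$. Let $u/k$ be the smallest value of a piece in an arbitrary $n$-partition.
\begin{enumerate}
\item[(a)] In the sparse instance, if $k-g<n$, then $u\le u^*$.
\item[(b)] In the dense instance, if $k\le2n-2$, then $u\le2u^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing a gap of length $s$ that starts at $y+(1-w)\delta$ splits a pair into parts worth $\psi(w)/k$ and $w/k$. Taking $w=u^*$ in every pair shows that $\mms_i^k\ge u^*/k$.

In any partition, each spot meets at most one piece, because $\delta<s$. If the two spots of a pair meet different pieces, then one of these pieces takes at most $u^*/k$ from the pair, because $\min\{w,\psi(w)\}\le u^*$ for all $w$.

(a) Suppose that all $n$ pieces are worth more than $u^*/k$. Call two consecutive spots a \emph{link} if they meet the same piece. Each piece meets a nonempty run of consecutive spots, so
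\[
n=k-\#\{\text{spots that meet no piece}\}-\#\{\text{links}\}.
\]
Consider a pair. Either one of its spots meets no piece, or its spots form a link, or they meet different pieces. In the last case, one of the two pieces needs value from outside the pair, which creates a link between the pair and an adjacent single. Since no two pairs are adjacent, different pairs account for different spots and links. Hence $n\le k-g$, a contradiction.

(b) A piece worth more than $2u^*/k$ either contains a whole block or meets at most two blocks. In both cases, it takes more than $u^*/k$ from some block. Each block can give that much to at most one piece, and there are only $\lceil k/2\rceil<n$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}]
For $k\ge2n-1$, Proposition~\ref{prop:known}(c) gives a bounded algorithm. For $\lfloor3n/2\rfloor\le k\le2n-2$, apply Lemma~\ref{lem:between} to each agent and then use Proposition~\ref{prop:known}(b). This proves all the positive statements.

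For the negative statements, an adversary answers evaluations of $\psi$ and $\psi^{-1}$ by recording points on the graph of $\psi$, starting with $(0,1)$ and $(1,0)$. If the algorithm returns an allocation, we evaluate its $n$ pieces as well, and let $u/k$ be the smallest value.

\medskip\noindent\underline{No finite algorithm for $k<\lfloor3n/2\rfloor$.}
In this range, $k-\lfloor(k+1)/3\rfloor<n$. By Lemma~\ref{lem:blocks}, a correct output for the sparse instance has $u=u^*$.

The adversary maintains two properties: the piecewise linear interpolation of the recorded points has all slopes in $(-2,-1/2)$, and no recorded point lies on the diagonal. It answers each evaluation according to the current interpolation. If the new point would lie on the diagonal, it perturbs the answer slightly. The slope conditions are strict, so a small enough perturbation preserves them.

Suppose that the algorithm halts. If $u>1$, then certainly $u\ne u^*$. Otherwise, the adversary also answers the evaluation $\psi(u)$, and takes the interpolation as $\psi$. Then $\psi(u)\ne u$, so the output is incorrect.

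Suppose that the algorithm never halts. All chords between recorded points have slopes in $[-2,-1/2]$. Extend the recorded function by continuity to the closure of its domain, and linearly across the remaining intervals. We obtain a decreasing Lipschitz bijection $\psi$ that agrees with every answer.\footnote{This function need not be piecewise linear. Accordingly, we do not claim part (a) for algorithms that are only required to halt on piecewise constant valuations.} This defines a valid instance on which the algorithm runs forever.

\medskip\noindent\underline{No bounded algorithm for $k\le2n-2$.}
By Lemma~\ref{lem:blocks}, a correct output for the dense instance has $u^*\le u\le2u^*$. Fix an integer $T\ge2n$.

The adversary keeps the recorded points symmetric about the diagonal, so that $\psi$ and $\psi^{-1}$ can be treated alike. It maintains an interval $(a,c)$ such that $(a,c)$ and $(c,a)$ are recorded points and no recorded point lies between them. Initially, $c=1/2$ and $\log(c/a)=2^{T+3}$. Evaluations outside this interval are answered by linear interpolation. An evaluation at $w\in(a,c)$ is answered as follows.
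\begin{itemize}
\item If $w\le\sqrt{ac}$, record $(w,c/2)$ and $(c/2,w)$. The new interval is $(w,c/2)$.
\item Otherwise, record $(w,2a)$ and $(2a,w)$. The new interval is $(2a,w)$.
\end{itemize}
These answers preserve monotonicity as long as $c/a>4$. Each answer reduces $\log(c/a)+2$ by a factor of at most two, so $c/a>4$ holds throughout the first $T$ evaluations.

After at most $T$ evaluations, every $u^*\in(a,c)$ is still possible: record $(u^*,u^*)$ and interpolate linearly. No single number $u$ satisfies $u^*\le u\le2u^*$ for all these choices. Since evaluating the output takes $2n$ evaluations, a correct algorithm makes more than $\lfloor T/2\rfloor-n$ queries on one of these instances. As $T$ is arbitrary, no bounded algorithm exists.

Finally, all these instances satisfy $k\cdot\mms_i^k\ge u^*\ge2^{-2^{T+3}-1}$. Choosing the largest $T$ for which the right-hand side is at least $k\mu$ proves the lower bound in (c).
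\end{proof}

\section{Pie Cutting}\label{sec:pie}

A \emph{pie} is obtained by identifying the endpoints of the cake. Pieces are arcs, distances are measured along the circle, and $\mms_i^k$ is defined as before for $s<1/k$. \citet[Theorem 4.1]{ESS22} proved that every agent can be given $\mms_i^{n+1}$, and left open whether a finite algorithm can do so. Our constructions show that the threshold for finite algorithms is again $3n/2+O(1)$.

\begin{theorem}\label{thm:pie-ordinal}
Let $2\le n\le k$ and $0<s<1/k$. For the task of giving every agent $i$ at least $\mms_i^k$ on a pie:
\begin{enumerate}
\item[(a)] a finite algorithm exists if $k\ge\lfloor3n/2\rfloor+1$;
\item[(b)] no finite algorithm exists if $k\le3(n-1)/2$;
\item[(c)] no bounded algorithm exists if $k\le2n-2$.
\end{enumerate}
In particular, the $1$-out-of-$(n+1)$ guarantee admits no finite algorithm for $n\ge5$, and no bounded algorithm for $n\ge3$.
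\end{theorem}

\begin{proof}
For (a), delete an open arc of length $s$. It meets at most one piece of any $k$-partition, so each agent's $1$-out-of-$(k-1)$ share of the remaining cake is at least her $1$-out-of-$k$ share of the pie. Rescale this cake and apply Theorem~\ref{thm:ordinal}(a). An agent with no value left has share zero and may be treated as having a uniform valuation.

For (b) and (c), place the blocks of Section~\ref{sec:ordinal} around the pie, choosing $\delta$ so that $k(s+\delta)\le1$. In the sparse instance, use $g=\lfloor k/3\rfloor$ pairs, so that no two pairs are adjacent in the cyclic order. The proof of Lemma~\ref{lem:blocks} is unchanged when links are understood cyclically. Moreover, $k-g=\lceil2k/3\rceil<n$ whenever $k\le3(n-1)/2$. The two adversaries from the proof of Theorem~\ref{thm:ordinal} now apply.
\end{proof}

Elkind et al.\ also showed that $O(1/\eps)$ queries suffice to find a number in $[\mms_i^k-\eps,\mms_i^k]$ on a pie (their Theorem 4.10). They asked whether $\mathrm{poly}(k,\log(1/\eps))$ queries suffice. A quantitative version of the perturbation in their Theorem 4.2 shows that, for fixed $k$ and $s$, their bound is optimal.

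\begin{theorem}\label{thm:pie-approx}
Let $k\ge2$, $0<s<1/k$, and $0<\eps\le\frac14\min\{s,1/k-s\}$. Any randomized algorithm that, on every pie, returns a number in $[\mms_i^k-\eps,\mms_i^k]$ with probability at least $2/3$ makes $\Omega(1/(k\eps))$ queries in the worst case.
\end{theorem}

\begin{proof}
The uniform valuation has share $1/k-s$. Let $m=\lfloor1/(8k\eps)\rfloor\ge1$. For each $a\in[m]$, define a valuation $w_a$ as follows. Put $z_t=(8a-4)\eps+t/k$ for $t=0,\dots,k-1$. The density is $3/2$ on each interval $[z_t-4\eps,z_t]$, is $1/2$ on each interval $[z_t,z_t+4\eps]$, and is $1$ elsewhere.

The $k$ arcs of length $1/k-s$ that end at the points $z_t$ form a partition, and each is worth $1/k-s+2\eps$. Thus no output is correct for both $w_a$ and the uniform valuation.

The function $w_a(0,x)$ is strictly increasing, and equals $x$ outside the windows $(z_t-4\eps,z_t+4\eps)$. Windows belonging to different values of $a$ are disjoint. A query and its answer under the uniform valuation involve at most two points, so the answer is the same under $w_a$ for all but two values of $a$.

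If the algorithm makes at most $Q$ queries, replacing the uniform valuation by $w_a$ for a uniformly random $a$ therefore changes its run with probability at most $2Q/m$. Correctness requires this probability to be at least $1/3$. Hence $Q\ge m/6$.
\end{proof}

\section{Conclusion and Future Work}

Separation makes fair division with connected pieces inherently more expensive: the query complexity rises from $\Theta(n\log n)$ to $\Theta(n^2)$, even when the shares are supplied for free. When they are not, the exact ordinal thresholds are $\lfloor3n/2\rfloor$ for finite algorithms and $2n-1$ for bounded ones. The following questions remain.

\begin{itemize}
\item Do $O(n^2+n\log(1/\eps))$ queries suffice for additive error $\eps$? Theorem~\ref{thm:approx} falls short of this by a factor of $\log\log(1/\eps)$ when $\eps\ge2^{-n^{1/5}}$, and by more when $\eps$ is much smaller. We also do not know whether its bound can be attained deterministically.
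\item What is the exact threshold for finite algorithms on a pie? Theorem~\ref{thm:pie-ordinal} leaves one value of $k$ undecided for odd $n$ and two for even $n$. In particular, it does not decide the $1$-out-of-$(n+1)$ guarantee for $n\le4$.
\item The instances in Theorem~\ref{thm:lower} leave no room for a spare piece. Is there a subquadratic algorithm that gives each agent $\mms_i^{n+1}$ when these shares are known?
\end{itemize}

\end{document}
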